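# Volume-independent relaxation for mean-field Langevin particle systems on arbitrary networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Langevin particles coupled through an arbitrary weighted network. Each pair interaction has size at most $\varepsilon$, and the total interaction felt by a particle is bounded. The number of particles is unrelated to $\varepsilon$, and nothing is assumed about the geometry of the network. We prove that the log-Sobolev inequality for the Gibbs measure holds along a path of models issued from the non-interacting one if and only if the Polyak–Łojasiewicz inequality for the mean-field free energy does, both being required to persist under small external fields. In this regime the optimal entropy tensorization constant converges to its mean-field counterpart as $\varepsilon\to0$, uniformly in the number of particles and in the network. The proof combines a localized conditional approximation with a structure theorem for extremal densities.

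## 1 Introduction

This paper concerns the long-time behavior of the non-exchangeable system
$$
dX^i_t=-\nabla V_i(X^i_t)\,dt-\sum_{j\in[N]}\nabla_1W_{ij}(X^i_t,X^j_t)\,dt+\sqrt2\,dB^i_t,\qquad i\in[N],
$$
on the torus $\mathcal X=\mathbb R^d/2\pi\mathbb Z^d$. Every $W_{ij}$ has size at most $\varepsilon$, and the sizes of the potentials acting on one particle sum to at most $B$. The classical mean-field system is the case $W_{ij}=W/N$. Other instances are spin systems on graphs of degree $1/\varepsilon$ and lattice models with Kac potentials. For these, the relevant limit is $N\to\infty$ at fixed small $\varepsilon$.

The invariant measure is
$$
\mu(dx)\propto\exp\Big(-\sum_iV_i(x_i)-\sum_{i<j}W_{ij}(x_i,x_j)\Big)dx,
$$
and its log-Sobolev constant is the rate of entropic relaxation. Mean-field theory replaces $\mu$ by the free energy restricted to product measures. The gradient flow of this functional is the independent projection of Lacker [15], whose rate of relaxation is a Polyak–Łojasiewicz (PŁ) constant. The question is whether the second rate determines the first.

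For exchangeable systems, this question was raised by Delgadino, Gvalani, Pavliotis and Smith [9]. Uniform log-Sobolev inequalities are known for weak interactions [13], for flat-convex ones [7, 23], and under convexity of a coarse-grained free energy [3]. Wang [24] deduced from the PŁ inequality a log-Sobolev inequality with an $O(1)$ defect. Monmarché [18] removed the defect when the non-convex part of the interaction has finitely many modes, building on [3, 8].

Much less is known on networks, a direction proposed in [24, Section 2.6]. Bounds independent of $N$ follow from Dobrushin-type conditions [5, 17, 25], from spectral conditions [2], or, for finite spins, from spectral independence under all pinnings [6]. These hypotheses do not in general reach the mean-field threshold. The threshold is reached in [3] for quadratic interactions on expanders. General mean-field approximations, such as [1, 11], carry errors proportional to the volume. The same is true of the argument of [24], whose defect on a network grows linearly in $N$ at fixed $\varepsilon$ and so cannot be removed by the usual tightening. This reflects a real phenomenon: in a large enough network, one expects a typical configuration to contain regions where mean-field theory fails.

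We show that the mean-field free energy nevertheless decides the question on every network. The main step is a comparison theorem. Unless the entropy tensorization constant of $\mu$ is small, it agrees up to $o(1)$ with the constant of the mean-field free energy in a reaction field of size $O(\sqrt\varepsilon)$. A continuity argument then shows that the particle system and the mean-field model have the same critical point.

To prove the comparison we first localize the conditional approximation of [24]. The defect becomes proportional to the size of a set carrying the dissipation, rather than to $N$. We then study a density that maximizes the violation of the desired inequality. Such extremizers are regular, a principle used in [21, 22]. Linear stability forces their dissipation onto a random set of controlled size. This set can be revealed at negligible cost by observing a sparse sample of sites, in the spirit of pinning arguments [19].

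**Organization of paper.** Section 2 states the main results and Section 3 gives examples. Sections 4 and 5 collect tools. Sections 6–8 prove the comparison theorem, and Section 9 proves the equivalence.

## 2 Main results

### 2.1 Regularity and functional inequalities

**Assumption W.** We have $W_{ij}(x,y)=W_{ji}(y,x)$ and $W_{ii}=0$. For some $B\ge1$, $\varepsilon\in(0,1]$ and a symmetric matrix $A=(a_{ij})$,
$$
\|V_i\|_{C^2}\le B,\qquad \|W_{ij}\|_{C^{d+3}}\le a_{ij}\le\varepsilon,\qquad \sum_ja_{ij}\le B .
$$

Such a pair $(V,W)$ is called a *model*. A *profile* is a family $\xi=(\xi_i)_{i\in[N]}$ of probability measures on $\mathcal X$, for instance $\delta_x=(\delta_{x_i})_i$. For families $\sigma,\sigma'$ of signed measures, set
$$
\phi_i[\sigma](z)=\sum_j\langle W_{ij}(z,\cdot),\sigma_j\rangle,\qquad
\mathcal W(\sigma,\sigma')=\sum_i\langle\phi_i[\sigma],\sigma'_i\rangle,\qquad \mathcal W(\sigma)=\mathcal W(\sigma,\sigma).
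$$
We write $|\sigma_i|$ for the total variation norm. On functions, $\|\cdot\|$ is the Hilbert norm of $H^{d+2}(\mathcal X)$, which dominates the $C^2$ norm. Thus $\|\phi_i[\sigma]\|\le C\sum_ja_{ij}|\sigma_j|$ and $|\mathcal W(\sigma)|\le B\sum_i|\sigma_i|^2$.

A *field* is a family $h=(h_i)$ of $C^2$ functions, of size $[h]=\max_i\|h_i\|_{C^2}$. We write $\mu^h$ for the Gibbs measure of $(V+h,W)$. The mean-field free energy and the local equilibria are
$$
\mathcal F_h(\xi)=\sum_i\int\xi_i(\log\xi_i+V_i+h_i)+\tfrac12\mathcal W(\xi),\qquad
\Pi^h_i[\xi]\propto e^{-V_i-h_i-\phi_i[\xi]} .
$$
With $H$ the relative entropy and $I$ the relative Fisher information, put
$$
\mathcal R_h(\xi)=\sum_iH(\xi_i|\Pi^h_i[\xi]),\qquad \mathcal I_h(\xi)=\sum_iI(\xi_i|\Pi_i^h[\xi]).
$$
Expanding the quadratic term gives
$$
\mathcal F_h(\xi)-\mathcal F_h(\xi')=\mathcal R_h(\xi)-\sum_iH(\xi_i'|\Pi^h_i[\xi])-\tfrac12\mathcal W(\xi'-\xi).\tag{2.1}
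$$

Under $\mu$, the law of $x_i$ given the other coordinates is $\pi_i=\Pi_i^0[\delta_x]$. Given a probability $\nu$ on $\mathcal X^N$, we denote its conditional laws by $\tilde\pi_i$ and set
$$
\mathcal D(\nu;S)=\sum_{i\in S}\nu\big[H(\tilde\pi_i|\pi_i)\big],\qquad \mathcal D(\nu)=\mathcal D(\nu;[N]).
$$
Let $\kappa(\mu)$, $\lambda(\mu)$, $\kappa_{\rm mf}(h)$ and $\lambda_{\rm mf}(h)$ be the largest constants such that, for all $\nu$ and $\xi$,
$$
\begin{aligned}
\kappa(\mu)\,H(\nu|\mu)&\le\mathcal D(\nu), &\qquad 2\lambda(\mu)\,H(\nu|\mu)&\le I(\nu|\mu),\\
\kappa_{\rm mf}(h)\big(\mathcal F_h(\xi)-\min\mathcal F_h\big)&\le\mathcal R_h(\xi), &\qquad 2\lambda_{\rm mf}(h)\big(\mathcal F_h(\xi)-\min\mathcal F_h\big)&\le\mathcal I_h(\xi).
\end{aligned}
$$
The first line contains the approximate tensorization of entropy and the log-Sobolev inequality. The second contains the network versions of conditions (FE) and (PŁ) of [24]. Both $\kappa(\mu)$ and $\kappa_{\rm mf}(h)$ are at most $1$. To see this, test the first with densities depending on one coordinate, and the second by modifying a minimizer at one site so that its entropy diverges.

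**Proposition 1.** *There is $C=C(d,B)$ such that, whenever $[h]\le1$,*
$$
C^{-1}\kappa(\mu)\le\lambda(\mu)\le C\kappa(\mu),\qquad C^{-1}\kappa_{\rm mf}(h)\le\lambda_{\rm mf}(h)\le C\kappa_{\rm mf}(h).
$$

### 2.2 Comparison of constants

Let $\zeta$ be the profile of one-site marginals of $\mu$. The *reaction field* $h^\mu$ is the unique field with $\int h_i^\mu\,dx=0$ for which $\zeta=\Pi^{h^\mu}[\zeta]$.

**Theorem 2.** *Let $\kappa_0,\omega>0$. There are $\varepsilon_0>0$ and $C$, depending only on $d,B,\kappa_0,\omega$, such that the following holds for every $N$ and every model with $\varepsilon\le\varepsilon_0$. If $\kappa(\mu)\ge\kappa_0$, then $[h^\mu]\le C\sqrt\varepsilon$, the profile $\zeta$ is the only fixed point of $\Pi^{h^\mu}$, and*
$$
|\kappa(\mu)-\kappa_{\rm mf}(h^\mu)|\le\omega .
$$

### 2.3 Equivalence of functional inequalities

For $\eta\in(0,1]$, define the constants that persist under fields of size $\eta$:
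$$
\kappa^\eta=\inf_{[h]\le\eta}\kappa(\mu^h),\qquad \kappa_{\rm mf}^\eta=\inf_{[h]\le\eta}\kappa_{\rm mf}(h),
$$
and likewise $\lambda^\eta$ and $\lambda^\eta_{\rm mf}$. A *path* is a family $(V^s,W^s)_{s\in[0,1]}$ of models with common $N,B,\varepsilon$, continuous in the uniform norm, with $W^0=0$.

**Theorem 3.** *Let $\eta\in(0,1]$ and $\kappa_0,\omega>0$. There is $\varepsilon_0=\varepsilon_0(d,B,\eta,\kappa_0,\omega)>0$ such that the following holds for every $N$ when $\varepsilon\le\varepsilon_0$.*

1. *Every model satisfies $\kappa_{\rm mf}^{\eta/2}\ge\kappa^\eta-\omega$.*
2. *If $\kappa^\eta_{\rm mf}\ge\kappa_0$ at every point of a path, then $\kappa^{\eta/2}\ge\kappa^\eta_{\rm mf}-\omega$ at every point of that path.*

By Proposition 1, a mean-field PŁ inequality along a path therefore gives a log-Sobolev inequality without defect, with a constant independent of $N$ and of the network. Taking the coupling strength as the path parameter gives the following immediate consequence.

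**Corollary 4.** *Let $(V^n,W^n)$ be models with common $B$, with $\varepsilon_n\to0$, and with arbitrary numbers of particles. For each $b>0$, the condition*
$$
\lim_{\eta\downarrow0}\ \liminf_{n\to\infty}\ \inf_{0\le\beta\le b}c^\eta(V^n,\beta W^n)>0
$$
*holds either for all four constants $c\in\{\lambda,\lambda_{\rm mf},\kappa,\kappa_{\rm mf}\}$ or for none. When it holds, for every $\beta\le b$,*
$$
\lim_{\eta\downarrow0}\liminf_{n\to\infty}\kappa^\eta(V^n,\beta W^n)=\lim_{\eta\downarrow0}\liminf_{n\to\infty}\kappa_{\rm mf}^\eta(V^n,\beta W^n).
$$

### 2.4 Future directions

Two questions are left open. We do not know whether the path in Theorem 3(2) is needed. Also, we prove asymptotic equality for $\kappa$, but only comparability for $\lambda$.

## 3 Examples

In this section, $o(1)$ tends to zero with $\varepsilon$, uniformly in $N$ and in the network.

### 3.1 Flat-convex interactions and the XY model

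**Proposition 5.**

1. *Fix $b\in[0,1)$. Suppose $\mathcal W(\sigma)\ge-b\sum_i|\sigma_i|^2$ whenever all $\sigma_i$ have zero mass. Then $\kappa(\mu)\ge1-b-o(1)$.*
2. *Let $d=1$, $V_i=0$ and $W_{ij}(x,y)=-J_{ij}\cos(x-y)$, with couplings of arbitrary signs. If $J_*$ is the largest eigenvalue of $J$, then $\kappa(\mu)=(1-J_*/2)_++o(1)$.*

The first statement covers positive kernels coupled by a Kac potential of positive type, at any temperature, since deleting the diagonal costs only $b=O(\varepsilon)$. It extends the bounded case of [7, 23] to networks. In the second statement only the top of the spectrum matters. The criterion of [2] needs no smallness but involves the full spectral width.

*Proof.* (1) Put $\mathcal R=\mathcal R_h(\xi)$ and $\mathcal R'=\sum_iH(\xi_i'|\Pi_i^h[\xi])$. Pinsker's inequality gives
$$
-\tfrac12\mathcal W(\xi'-\xi)\le b\big(\sqrt{\mathcal R}+\sqrt{\mathcal R'}\big)^2.\tag{3.1}
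$$
Insert this in (2.1) and maximize over $\mathcal R'$. This gives $\kappa_{\rm mf}(h)\ge1-b$ for every $h$. Apply Theorem 3 to the path $sW$.

(2) Let $f(x)=(\cos x,\sin x)$. The covariance of $f$ under any measure proportional to $e^{y\cdot f}dx$ is at most $\frac12\mathrm{Id}$ [10, Theorem D.2]. Under $p\propto e^{y\cdot f-h_i}dx$ with $[h]\le\eta$, it is therefore at most $\frac12e^{2\eta}\mathrm{Id}$. By duality, $|\langle f,\rho-p\rangle|^2\le e^{2\eta}H(\rho|p)$ for all $\rho$. Hence (3.1) holds with $b=e^{2\eta}J_*/2$, and the lower bound follows as before.

For the upper bound, we may assume $\kappa(\mu)\ge\omega$. By rotation invariance, $\zeta$ is uniform and $h^\mu=0$. Testing (6.4) below with $\psi_i=y_i\cos$, where $y$ is a top eigenvector of $J$, gives $\kappa_{\rm mf}(0)\le1-J_*/2$. Now apply Theorem 2. ∎

### 3.2 General interactions on expanders

Let $V$ and $W$ be smooth, with $W$ symmetric. Write $\Pi_s[m]\propto\exp(-V-s\int W(\cdot,y)\,m(dy))$ for the exchangeable self-consistency map.

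**Proposition 6.** *Suppose that for each $s\in[0,1]$ the map $\Pi_s$ has exactly one fixed point $m_s$, and that $\mathrm{Id}-D\Pi_s[m_s]$ is injective on measures of zero mass. Then there are $\theta,c>0$ with the following property. Let $P$ be a symmetric stochastic matrix of any size, with zero diagonal and all eigenvalues but one in $[-\theta,\theta]$. Then the model $V_i=V$, $W_{ij}=P_{ij}W$ satisfies $\lambda(\mu)\ge c$.*

The subcritical regime of the exchangeable model is thus inherited by all good expanders of bounded degree, with no convexity assumption.

*Proof.* We have $|P_{ij}-1/N|\le\theta$ and $P_{ii}=0$, so $P_{ij}\le2\theta$. Hence $\varepsilon\le C\theta$.

Let $\|\cdot\|_-$ be the norm of $H^{-d-2}$. On this space $\Pi_s$ is smooth, with bounded derivatives and relatively compact range. Uniqueness, nondegeneracy and compactness in $s$ give $K$ such that
$$
\|m-m_s\|_-\le K\|m-\Pi_s[m]\|_-\tag{3.2}
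$$
for all $s$ and all $m$ of mass one.

Use bars for averages over $i$, and $\|\cdot\|_N$ for the quadratic mean over $i$ of $\|\cdot\|_-$. Consider the model with interaction $sP_{ij}W$, a field with $[h]\le\eta$, and a minimizer $\xi'$ of $\mathcal F_h$. Since $\|P\xi'-\bar\xi'\|_N\le C\theta$, averaging $\xi'=\Pi^h[\xi']$ and using (3.2) gives $\|P\xi'-m_s\|_N\le C(\eta+\theta)$.

For any $\xi$, put $e=\xi-\xi'$. Subtract the equation for $\xi'$ and use $\|Pe-\bar e\|_N\le\theta\|e\|_N$ to get
$$
\big\|e-(\Pi_s[m_s+\bar e]-m_s)\big\|_N\le\|\xi-\Pi^h[\xi]\|_N+C(\eta+\theta)\|e\|_N .
$$
By averaging and (3.2), $\|\bar e\|_-$ is at most $K$ times the right side. So $\|e\|_N$ is at most a constant times the right side. For small $\eta+\theta$, it follows that $\|e\|_N\le C\|\xi-\Pi^h[\xi]\|_N$.

Pinsker's inequality now gives $|\mathcal W(e)|\le C\mathcal R_h(\xi)$, and (2.1) gives $\kappa_{\rm mf}(h)\ge1/C$. Conclude by Theorem 3 and Proposition 1. ∎

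## 4 Extremal densities

We use the Holley–Stroock bound $\mathrm{Ent}_pf\le\sup(p/q)\,\mathrm{Ent}_qf$ [14] throughout. Densities on $\mathcal X$ that are bounded above and below satisfy log-Sobolev inequalities and Poincaré inequalities in $L^1$ and $L^2$, with constants depending only on those bounds. This applies to $\pi_i$, $\zeta_i$ and $\Pi_i^h[\xi]$.

Let $Q_i$ and $\tilde Q_i$ denote integration of $x_i$ against $\pi_i$ and $\tilde\pi_i$, and put $\sigma_i=\tilde\pi_i-\pi_i$.

**Lemma 7.** *Let $\kappa(\mu)<\alpha<1$. There is a Lipschitz function $u$ such that $\nu=e^u\mu$ is a probability, $\mathcal D(\nu)<\alpha H(\nu|\mu)$, and*
$$
(N-\alpha)u=\sum_j\log Q_je^u+\text{const}.\tag{4.1}
$$
*With $C$ depending only on $d$, $B$ and a lower bound on $1-\alpha$, we have $|\nabla_iu|\le C$ and*
$$
(1-\alpha)\nabla_iu+\sum_{j\ne i}(1-\tilde Q_j)\nabla_iu=-\nabla\phi_i[\sigma](x_i),\tag{4.2}
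$$
$$
I(\nu|\mu)+\sum_{i\ne j}\nu\big[\mathrm{Var}_{\tilde\pi_j}(\nabla_iu)\big]\le C\mathcal D(\nu).\tag{4.3}
$$

*Proof.* For a density $f$ with respect to $\mu$, set
$$
\Psi(f)=\alpha H(f\mu|\mu)-\mathcal D(f\mu)=\sum_j\mathrm{Ent}_\mu(Q_jf)-(N-\alpha)\mathrm{Ent}_\mu f .
$$
By approximation, $\Psi(e^u)>0$ for some Lipschitz $u$. We use an iteration of Blahut–Arimoto type [4]:
$$
\mathcal Tu=(N-\alpha)^{-1}\sum_j\log Q_je^u-c,
$$
where $c$ normalizes $e^{\mathcal Tu}$. For any density $f$ we have $\mathrm{Ent}_\mu(Q_jf)\ge\mu[f\log Q_je^u]$, with equality for $f=e^u$. Hence
$$
\Psi(e^{\mathcal Tu})\ge(N-\alpha)c=\Psi(e^u)+(N-\alpha)H(e^u\mu|e^{\mathcal Tu}\mu).
$$

For $j\neq i$, differentiation under the integral gives
$$
\nabla_i\log Q_je^u=\tilde Q_j\nabla_iu-\langle\nabla_1W_{ij}(x_i,\cdot),\sigma_j\rangle,\tag{4.4}
$$
and the term $j=i$ does not depend on $x_i$. So $\ell(u)=\max_i\|\nabla_iu\|_\infty$ satisfies
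$$
\ell(\mathcal Tu)\le\frac{(N-1)\ell(u)+CB}{N-\alpha}.
$$
The compact set of normalized $u$ with $\ell(u)\le2CB/(1-\alpha)$ is therefore invariant under $\mathcal T$, and every orbit enters it. A maximizer of $\Psi$ on this set has $\Psi>0$ and is a fixed point of $\mathcal T$. This proves (4.1), and (4.2) follows from (4.4).

Finally, multiply (4.2) by $\nabla_iu$, integrate against $\nu$ and sum over $i$. Pinsker's inequality gives $\nu\sum_i\|\phi_i[\sigma]\|^2\le C\mathcal D(\nu)$, and (4.3) follows. ∎

*Proof of Proposition 1.* The one-site log-Sobolev inequalities give both lower bounds. Perturbing a single site shows that $\lambda(\mu)$ and $\lambda_{\rm mf}(h)$ are at most $C$.

If $\kappa(\mu)<\alpha\le1/2$, Lemma 7 provides $\nu$ with $I(\nu|\mu)\le C\alpha H(\nu|\mu)$. Hence $\lambda(\mu)\le C\kappa(\mu)$.

For the mean-field constants, take $\xi'=\Pi^h[\xi]$. By (2.1) and Pinsker's inequality,
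$$
\mathcal F_h(\xi)-\mathcal F_h(\xi')\le(1+B)\mathcal R_h(\xi),\qquad
\mathcal I_h(\xi')\le C\sum_i\|\phi_i[\xi'-\xi]\|^2\le C\mathcal R_h(\xi).
$$
Thus $1/\kappa_{\rm mf}\le1+B+C/\lambda_{\rm mf}\le C/\lambda_{\rm mf}$. ∎

## 5 Concentration of local fields

In Sections 5–8 we assume $\kappa(\mu)\ge\kappa_0$, and constants depend only on $d,B,\kappa_0,\omega$. We write $h=h^\mu$, $\Pi=\Pi^h$, $\mathcal R=\mathcal R_h$ and $\kappa_{\rm mf}=\kappa_{\rm mf}(h)$. Three facts are used repeatedly.

**(V)** If $F=\sum_jF_j(x_j)$ is Hilbert-valued, then $\mathrm{Var}_\mu F\le C\sum_j\|F_j\|_\infty^2$. This follows by linearizing the tensorization inequality.

**(C)** For every $\nu$ there are $X\sim\nu$ and $Y\sim\mu$ such that $v_j=\mathrm{dist}(X_j,Y_j)$ satisfies $\mathbb E|v|^2\le CH(\nu|\mu)\le C\mathcal D(\nu)$. This is Proposition 1 combined with the Otto–Villani inequality $\lambda(\mu)W_2^2(\nu,\mu)\le2H(\nu|\mu)$ [20].

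**(T)** $\sqrt{H(\rho|q)}\le\sqrt{H(\rho|p)}+\mathrm{osc}\log(p/q)$. Indeed, $H(\rho|q)=H(\rho|p)+(\rho-p)[\log(p/q)]+H(p|q)$. Apply Pinsker's inequality to the second term and Hoeffding's lemma to the third.

Let $\Phi_i(x)=\phi_i[\delta_x-\zeta]$, which does not depend on $x_i$. By (V), $\mu\|\Phi_i\|^2\le C\varepsilon$. Differentiating $\zeta_i=\mu[\pi_i]$ gives
$$
\nabla h_i(z)=\mu[\nabla\Phi_i(z)\,|\,x_i=z].\tag{5.1}
$$
Moreover, $\nabla^2h_i(z)$ is the conditional mean of $\nabla^2\Phi_i(z)$ minus the conditional covariance of $\nabla\Phi_i(z)$. Conditioning on $x_i$ changes the law of the other coordinates by a bounded factor. Therefore $[h]\le C\sqrt\varepsilon$. One more derivative shows that $h_i$ is bounded in $C^3$.

Centering at $\zeta$, we have
$$
\pi_i\propto e^{h_i-\Phi_i}\zeta_i,\qquad \Pi_i[\xi]\propto e^{-\phi_i[\xi-\zeta]}\zeta_i,\qquad
\mu\propto e^{\sum_ih_i(x_i)-\frac12\mathcal W(\delta_x-\zeta)}\bigotimes_i\zeta_i,\tag{5.2}
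$$
$$
\mathcal F(\xi):=\mathcal F_h(\xi)-\mathcal F_h(\zeta)=\sum_iH(\xi_i|\zeta_i)+\tfrac12\mathcal W(\xi-\zeta).
$$

The next two lemmas concern a probability $\nu=e^u\mu$ with $|\nabla_iu|\le C$.

**Lemma 8.** *Let $q_j$ be Lipschitz functions with $q_j^2\le1/2$. Given $X\sim\nu$, let $Z_j$ be independent Bernoulli variables with means $q_j(X)^2$. Let $\nu^Z$ be the law of $X$ given $Z$, with conditional laws $\tilde\pi_k^Z$. Then*
$$
\mathbb E\,\mathcal D(\nu^Z)-\mathcal D(\nu)=\sum_k\mathbb EH(\tilde\pi_k^Z|\tilde\pi_k)\le C\,\nu\sum_j|\nabla q_j|^2 .
$$

*Proof.* The equality holds because $\tilde\pi_k^Z$ averages to $\tilde\pi_k$. If $p(z|x)$ is the likelihood, the $k$-th term equals $\sum_z\nu[\mathrm{Ent}_{\tilde\pi_k}p(z|\cdot)]$. Apply the one-site log-Sobolev inequality and the identity
$$
\sum_z\big|\nabla_k\sqrt{p(z|x)}\big|^2=\sum_j\frac{|\nabla_kq_j|^2}{1-q_j^2}.\qquad∎
$$

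**Lemma 9.** *For Lipschitz functions $c_j:\mathcal X^N\to[0,1]$,*
$$
\nu\sum_jc_j^2\|\Phi_j\|^2\le C\mathcal D(\nu)+C\varepsilon\,\nu\sum_j\big(c_j^2+|\nabla c_j|^2\big).
$$

*Proof.* Following [16], partition $[N]$ into $\lceil1/\varepsilon\rceil$ classes so as to minimize the sum of $(A^2)_{ij}$ over pairs $i\ne j$ in a common class. Moving one index cannot decrease this sum. So for $i$ in a class $G$ we have $\sum_{j\in G\setminus i}(A^2)_{ij}\le B^2\varepsilon$. Also $(A^2)_{ii}\le B\varepsilon$. Hence $\|\mathbf 1_GA\|_{\rm op}^2\le2B^2\varepsilon$.

In the coupling (C) for an arbitrary law $\nu'$, we have $\|\Phi_j(X)\|\le\|\Phi_j(Y)\|+C(Av)_j$. Thus for every $E\subset G$,
$$
\nu'\sum_{j\in E}\|\Phi_j\|^2\le C\varepsilon\big(|E|+\mathcal D(\nu')\big).
$$
Apply this to $\nu'=\nu^Z$ and $E=\{j:Z_j=1\}$, where $q_j=c_j\mathbf 1_{j\in G}/\sqrt2$. Averaging over $Z$ and using Lemma 8,
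$$
\nu\sum_{j\in G}c_j^2\|\Phi_j\|^2\le C\varepsilon\Big(\mathcal D(\nu)+\nu\sum_{j\in G}(c_j^2+|\nabla c_j|^2)\Big).
$$
Sum over the classes. ∎

## 6 From particles to the mean field

This section proves $\kappa_{\rm mf}\ge\kappa(\mu)-\omega$. Call a profile *regular* if its densities are $C^1$ and lie in $[C^{-1},C]$. For such $\xi$, put $m_i=\|\xi_i-\zeta_i\|_\infty$.

**Lemma 10.** *For every regular $\xi$ there is $\nu$ with marginals $\xi_i$ such that*
$$
|H(\nu|\mu)-\mathcal F(\xi)|\le C\sqrt\varepsilon\,|m|^2,\qquad
\sqrt{\mathcal D(\nu)}\le(1+C\sqrt\varepsilon)\sqrt{\mathcal R(\xi)}+C\sqrt\varepsilon\,|m| .\tag{6.1}
$$

*Proof.* We use Moser's construction. The time-one flow of the vector field
$$
\frac{\nabla\Delta^{-1}(\zeta_i-\xi_i)}{(1-t)\zeta_i+t\xi_i}
$$
is a $C^1$ diffeomorphism $T_i=\mathrm{id}+v_i$ that sends $\zeta_i$ to $\xi_i$, and $\|v_i\|_\infty\le Cm_i$. Let $Y\sim\mu$, let $X_i=T_i(Y_i)$, and let $\nu$ be the law of $X$.

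*Entropy.* Let $Y'\sim\bigotimes_i\zeta_i$ and $U=\sum_{i<j}W_{ij}$. The Jacobian terms in $H(\nu|\mu)$ depend only on the marginals. Hence $H(\nu|\mu)-\mathcal F(\xi)=E(1)-E(0)$, where
$$
E(t)=\mathbb E\Big[U(Y+tv(Y))-U(Y'+tv(Y'))-\sum_ih_i(Y_i+tv_i(Y_i))\Big].
$$
By (5.1), $E'(0)=0$. The contribution of $h$ to $E''$ is $O(\sqrt\varepsilon|m|^2)$. The rest of $E''$ has the form
$$
\sum_i\mathbb E\sum_j\big(\Gamma_{ij}(Y_i,Y_j)-\langle\Gamma_{ij}(Y_i,\cdot),\zeta_j\rangle\big),\qquad|\Gamma_{ij}|\le Ca_{ij}m_i(m_i+m_j).
$$
Bound the conditional density of $Y_i$ by a constant and apply (V) at each fixed value of $Y_i$. The $i$-th term is then at most $Cm_i\big(\sum_ja_{ij}^2(m_i+m_j)^2\big)^{1/2}$. These bounds sum to $O(\sqrt\varepsilon|m|^2)$.

*Dissipation.* Put $k_i=h_i-\Phi_i(Y)$, $k_i'=k_i\circ T_i^{-1}$ and $n_i=\phi_i[\delta_X-\delta_Y]-\phi_i[\xi-\zeta]$. By (5.2),
$$
\tilde\pi_i\propto e^{k_i'}\xi_i,\qquad \pi_i(X)\propto e^{k_i-n_i}\Pi_i[\xi].
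$$
Tilting both arguments by $e^{k_i'}$ multiplies a relative entropy by at most $e^{\mathrm{osc}\,k_i}$, by the Holley–Stroock bound. So (T) gives
$$
\sqrt{H(\tilde\pi_i|\pi_i(X))}\le\sqrt{e^{\mathrm{osc}\,k_i}H(\xi_i|\Pi_i[\xi])}+Cm_i\|k_i\|_{C^1}+C\|n_i\| .
$$
Here $k_i$ is bounded and $\mathbb E\|k_i\|^2_{C^1}\le C\varepsilon$. Also $\mathbb E\|n_i\|^2\le C\sum_ja_{ij}^2m_j^2$ by (V). Minkowski's inequality concludes the proof. ∎

Applying (C) to this $\nu$ gives $\sum_i\|\phi_i[\xi-\zeta]\|^2\le C\mathcal R(\xi)+C\varepsilon|m|^2$. For small $\varepsilon$, a regular profile therefore satisfies the implication
$$
|m|^2\le C\sum_i\|\phi_i[\xi-\zeta]\|^2\quad\Longrightarrow\quad |m|^2\le C'\mathcal R(\xi).\tag{6.2}
$$
Every fixed point of $\Pi$ satisfies the premise, by (5.2). So $\zeta$ is the only fixed point. Minimizers of $\mathcal F_h$ exist and are fixed points, so $\zeta$ is the minimizer.

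Let $\alpha=\kappa(\mu)-\omega$, which we may assume positive. The functional $\alpha\mathcal F-\mathcal R$ equals $-(1-\alpha)\sum_iH(\xi_i|\zeta_i)$ plus a smooth, weakly continuous term. It thus has a maximizer $\xi$, which satisfies
$$
(1-\alpha)\log(\xi_i/\zeta_i)=\phi_i\big[\Pi[\xi]-\zeta\big]-(2-\alpha)\phi_i[\xi-\zeta]+\text{const}.
$$
Since $1-\alpha\ge\omega$, this profile is regular and satisfies the premise of (6.2). Then (6.1) yields $\kappa(\mu)\mathcal F(\xi)\le(1+C\sqrt\varepsilon)\mathcal R(\xi)$. For small $\varepsilon$ the maximum of $\alpha\mathcal F-\mathcal R$ is therefore zero, that is,
$$
\kappa_{\rm mf}\ge\kappa(\mu)-\omega.\tag{6.3}
$$

We also record the linearized inequality. On $\bigoplus_iL^2_0(\zeta_i)$, where the subscript denotes mean zero, let $K$ be the compact self-adjoint operator with $\langle\psi,K\psi\rangle=\mathcal W(\psi\zeta)$. Along $\xi=(1+t\psi)\zeta$ with $\psi$ bounded,
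$$
\mathcal F(\xi)=\tfrac{t^2}2\langle\psi,(1+K)\psi\rangle+o(t^2),\qquad \mathcal R(\xi)=\tfrac{t^2}2|(1+K)\psi|^2+o(t^2).
$$
Hence $(1+K)^2\ge\kappa_{\rm mf}(1+K)\ge0$. If $\psi=-K\psi$, then $\psi$ is $C^1$ and $\xi$ satisfies the premise of (6.2), which forces $\psi=0$. So $1+K$ is injective, and
$$
\sum_i\|\psi_i\|_{L^2(\zeta_i)}^2+\mathcal W(\psi\zeta)\ge\kappa_{\rm mf}\sum_i\|\psi_i\|^2_{L^2(\zeta_i)}.\tag{6.4}
$$

## 7 Conditional approximation

The following defective inequality does not involve $N$.

**Proposition 11.** *For every probability $\nu$, every $S\subset[N]$ and every integer $L\ge1$,*
$$
\kappa_{\rm mf}H(\nu|\mu)\le(1+CL^{-1/2})\,\mathcal D(\nu)+C\,\mathcal D(\nu;S^c)+C4^L\sqrt\varepsilon\,|S| .
$$

*Proof.* Assume $\mathcal D=\mathcal D(\nu)<\infty$, and take $X,Y,v$ from (C).

**Step 1: Choice of a region.** Let $s=\sum_{k\ge0}(2B)^{-k}A^k\mathbf 1_S$. Then
$$
s\ge\mathbf 1_S,\qquad \sum_is_i\le2|S|,\qquad As\le2Bs.
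$$
For $l\in[L]$, set $\Lambda_l=\{i:s_i\ge2^{-l}\}$. Let $A_l$ retain only the entries of $A$ that join $\Lambda_l$ to its complement. By Cauchy–Schwarz,
$$
\sum_{i\in\Lambda_l}(A_lv)_i^2\le B\sum_{j\notin\Lambda_l}(A\mathbf 1_{\Lambda_l})_jv_j^2\le2B^2\sum_{j\notin\Lambda_l}2^ls_jv_j^2,
$$
$$
\sum_{i\notin\Lambda_l}(A_lv)_i^2\le\sum_{i\notin\Lambda_l}(As)_i\sum_{j\in\Lambda_l}a_{ij}\frac{v_j^2}{s_j}\le2B^2\sum_{j\in\Lambda_l}\frac{v_j^2}{2^ls_j}.
$$
Summing the geometric series gives $\sum_l|A_lv|^2\le8B^2|v|^2$. Fix $l$ with $\mathbb E|A_lv|^2\le C\mathcal D/L$, and write $\Lambda=\Lambda_l$. Then $S\subset\Lambda$ and $|\Lambda|\le2^{L+1}|S|$.

Define the error scale
$$
\mathcal E=\mathcal D/L+\sqrt\varepsilon\,|\Lambda| .
$$
Let $b_i$ be the sum of $\langle W_{ij},\delta_{X_j}-\zeta_j\rangle$, as a function of the first variable, over the sites $j$ on the opposite side of the cut from $i$. Comparing $X$ with $Y$ and using (V), we get
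$$
\mathbb E\sum_{i\in[N]}\|b_i\|^2\le C\mathcal E,\qquad \mathbb E\sum_{i\in\Lambda}\|\Phi_i(X)\|^2\le C(\mathcal D+\mathcal E).\tag{7.1}
$$

**Step 2: Resampling the region.** Obtain $X'$ from $X$ by resampling the coordinates in $\Lambda$ independently from the $\zeta_j$. Let $\nu'$ be its law. The fields $n_i'=\phi_i[\mathbf 1_\Lambda(\delta_{X'}-\zeta)]$ satisfy $\mathbb E\sum_i\|n_i'\|^2\le C\varepsilon|\Lambda|$.

For $i\in\Lambda$, the conditional law of $X'_i$ given the other coordinates is $\zeta_i$, and $\Phi_i(X')=b_i+n_i'$. For $i\notin\Lambda$, it is a conditional expectation of $\tilde\pi_i(X)$, and $\Phi_i(X')-\Phi_i(X)=n_i'-b_i$. Convexity of entropy, (5.2) and (T) give
$$
\kappa_0H(\nu'|\mu)\le\mathcal D(\nu')\le2\mathcal D(\nu;S^c)+C\mathcal E.\tag{7.2}
$$

**Step 3: Conditional profile.** Give the sites of $\Lambda$ independent uniform labels $t_j\in[0,1]$, independent of $X$. For $i\in\Lambda$, let $\mathcal G_i$ be generated by the labels, by $X_{\Lambda^c}$, and by the $X_j$ with $t_j<t_i$. Define a random profile by
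$$
\xi_i=\mathrm{Law}(X_i|\mathcal G_i)=\mathbb E[\tilde\pi_i(X)|\mathcal G_i]\quad(i\in\Lambda),\qquad \xi_i=\zeta_i\quad(i\notin\Lambda).
$$
As in [24], the fields $n_i=\phi_i[\mathbf 1_\Lambda(\delta_X-\xi)]$ are sums of martingale increments. Hence $\mathbb E\sum_i\|n_i\|^2\le C\varepsilon|\Lambda|$. By Jensen's inequality, (5.2) and (7.1), we also have $\mathbb E\sum_i|\xi_i-\zeta_i|^2\le C(\mathcal D+\mathcal E)$.

The formula for $\mu$ in (5.2) and the chain rule give
$$
\begin{aligned}
H(\nu|\mu)-H(\nu'|\mu)={}&\mathbb E\Big[\sum_{i\in\Lambda}H(\xi_i|\zeta_i)+\tfrac12\mathcal W\big(\mathbf 1_\Lambda(\delta_X-\zeta)\big)\Big]\\
&+\mathbb E\sum_{i\in\Lambda}\langle b_i-h_i,\delta_{X_i}-\zeta_i\rangle .
\end{aligned}
$$
In the first line, replacing $\delta_X$ by $\xi$ costs at most $C\,\mathbb E\sum_{i\in\Lambda}\|n_i\|\le C\mathcal E$. In the second line, $b_i$ is $\mathcal G_i$-measurable, so $\delta_{X_i}$ may be replaced by $\xi_i$ exactly. Cauchy–Schwarz and (7.2) then give
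$$
H(\nu|\mu)\le\mathbb E\mathcal F(\xi)+C\big(\mathcal D(\nu;S^c)+\mathcal E+\sqrt{\mathcal E\mathcal D}\big).\tag{7.3}
$$

**Step 4: Dissipation of the profile.** For $i\in\Lambda$, let $\hat\Phi_i=\mathbb E[\Phi_i(X)|\mathcal G_i]$. Given $X$ and $t_i$, the $\mathcal G_i$-measurable variable
$$
b_i+t_i^{-1}\sum_{j\in\Lambda:\,t_j<t_i}\langle W_{ij},\delta_{X_j}-\zeta_j\rangle
$$
has mean $\Phi_i(X)$ and variance at most $C\varepsilon/t_i$. Conditional expectation is the best predictor and $\Phi_i$ is bounded, so
$$
\mathbb E\|\Phi_i(X)-\hat\Phi_i\|^2\le C\,\mathbb E\min(1,\varepsilon/t_i)\le C\sqrt\varepsilon .
$$
The measure $p_i\propto e^{h_i-\hat\Phi_i}\zeta_i$ is $\mathcal G_i$-measurable. Therefore $\mathbb EH(\xi_i|p_i)\le\mathbb EH(\tilde\pi_i|p_i)$.

Now $\phi_i[\xi-\zeta]$ equals $\Phi_i(X)-b_i-n_i$ on $\Lambda$ and $b_i-n_i$ off $\Lambda$. On $\Lambda$, use (T) to pass from $\Pi_i[\xi]$ to $p_i$, and then from $p_i$ to $\pi_i$. Off $\Lambda$, use (T) to pass from $\Pi_i[\xi]$ to $\zeta_i$. Minkowski's inequality gives
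$$
\sqrt{\mathbb E\mathcal R(\xi)}\le\sqrt{\mathcal D}+C\sqrt{\mathcal E}.
$$
Combine this with (7.3) and $\kappa_{\rm mf}\mathcal F(\xi)\le\mathcal R(\xi)$. The bound $\sqrt{\mathcal E\mathcal D}\le L^{-1/2}\mathcal D+L^{1/2}\mathcal E$ finishes the proof. ∎

## 8 From the mean field to particles

To complete the proof of Theorem 2, suppose for contradiction that $\kappa(\mu)<\kappa_{\rm mf}-\omega$. Put $\alpha=\kappa_{\rm mf}-\omega/2$, so that $1-\alpha\ge\omega/2$. Take $u$ and $\nu$ from Lemma 7, and write $\mathcal D=\mathcal D(\nu)$. The densities $\tilde\pi_i$ are bounded above and below.

Let $x^{i,z}$ denote $x$ with its $i$-th coordinate replaced by $z$. Let $g_i(x)\in L^2_0(\zeta_i)$ be the centered version of $z\mapsto u(x^{i,z})$. Set
$$
r_i=\|g_i\|_{L^2(\zeta_i)},\qquad D_{ij}=\|\nabla_jg_i\|_{L^2(\zeta_i)},\qquad s_i=\sum_ja_{ij}r_j^2 .
$$
Since $g_i$ is uniformly Lipschitz in $z$, we have
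$$
r_i\le C,\qquad \|g_i\|_\infty\le Cr_i^{2/(d+2)},\qquad |\sigma_i|\le Cr_i,\qquad |\nabla_jr_i|\le D_{ij}.
$$
By (4.3) and the one-site Poincaré inequality,
$$
\nu\sum_ir_i^2+\nu\sum_{i,j}D_{ij}^2\le C\mathcal D.\tag{8.1}
$$

### 8.1 Sites of small amplitude

**Lemma 12.** *There is $\gamma\in(0,1/4]$, depending only on $d,B,\omega$, such that for $\tau\in(0,1]$ and $\varepsilon\le\tau^2$,*
$$
\nu\sum_ir_i^2\mathbf 1_{r_i\le\tau}\le C\tau^{2\gamma}\mathcal D .
$$

*Proof.* **Step 1: Linearization.** Fix $i$ and $z$. Put $f=u(x^{i,z})-u(x)$ and $f_j=W_{ij}(z,x_j)-W_{ij}(x_i,x_j)$. Taking differences in (4.1) gives
$$
(N-\alpha)f=\sum_{j\ne i}\big(\log\tilde Q_je^{f-f_j}-\log Q_je^{-f_j}\big).
$$
Subtract from each logarithm its linear part. Modulo terms independent of $z$, we obtain
$$
(1-\alpha)g_i+\sum_{j\ne i}(1-\tilde Q_j)g_i=-\phi_i[\sigma]+\sum_{j\ne i}R_{ij}.\tag{8.2}
$$
Taylor expansion bounds the remainders by
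$$
|R_{ij}(z)|\le C\big(e_{ij}^2+a_{ij}e_{ij}+a_{ij}^2r_j\big),\qquad e_{ij}(z)^2=\mathrm{Var}_{\tilde\pi_j}f .
$$
The Poincaré inequality in $x_j$ and the bounded conditional densities give $\nu[\zeta_i(e_{ij}^2)]\le C\nu[D_{ij}^2]$.

Next, $\tilde\pi_j\propto e^{g_j}\pi_j$. Together with (5.2), this gives
$$
|\sigma_j-g_j\zeta_j|\le Cr_j\big(r_j+\|\Phi_j\|+\sqrt\varepsilon\big).\tag{8.3}
$$

**Step 2: Truncated test function.** Let $\gamma\le\min(1/4,1/(d+2))$ and $\chi_i=\min(1,(\tau/r_i)^\gamma)$. Pair (8.2) with $\chi_i^2g_i$ in $L^2(\zeta_i)$, integrate against $\nu$, and sum over $i$.

The map $g_i\mapsto\chi_i^2g_i$ is the gradient of a convex radial function, hence monotone. So the terms containing $1-\tilde Q_j$ are nonnegative.

We have $\chi_i^2\|g_i\|_\infty\le C\tau^{2\gamma}$ and $\sum_ja_{ij}^2\le B\varepsilon$. By (8.1), the remainders $R_{ij}$ contribute at most $C(\tau^{2\gamma}+\sqrt\varepsilon)\mathcal D$.

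It remains to replace $\sigma_j$ by $g_j\zeta_j$. Put $c_j=\min(1,r_j/\tau)$. As functions of $r$, $\chi$ is nonincreasing and $\chi^2r$ is nondecreasing. Hence
$$
\chi_i^2r_ir_j\le(r_i+r_j)\chi_j^2r_j\le C\tau^{2\gamma}(r_i+r_j)c_j .
$$
Lemma 9, (8.1) and $\varepsilon\le\tau^2$ give
$$
\nu\sum_jc_j^2\big(r_j^2+\|\Phi_j\|^2+\varepsilon\big)\le C\mathcal D .
$$
By (8.3) and Cauchy–Schwarz, the replacement costs at most $C\tau^{2\gamma}\mathcal D$. We have shown
$$
\nu\Big[(1-\alpha)\sum_i\chi_i^2r_i^2+\sum_{i,j}\chi_i^2\langle W_{ij},g_i\zeta_i\otimes g_j\zeta_j\rangle\Big]\le C\tau^{2\gamma}\mathcal D .
$$

**Step 3: Linear stability.** By symmetry, the factor $\chi_i^2$ in the double sum may be replaced by $\chi_i\chi_j+\frac12(\chi_i-\chi_j)^2$. If $t=r_i/r_j\le1$, then
$$
(\chi_i-\chi_j)^2r_ir_j\le\gamma^2\,t^{1-2\gamma}(\log t)^2\,\chi_j^2r_j^2\le C_0\gamma^2\chi_j^2r_j^2,
$$
with $C_0$ an absolute constant. Apply (6.4) to $\psi_i=\chi_ig_i(x)$ for each $x$. This yields
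$$
\big(\kappa_{\rm mf}-\alpha-C_0B\gamma^2\big)\,\nu\sum_i\chi_i^2r_i^2\le C\tau^{2\gamma}\mathcal D .
$$
Choose $\gamma$ with $C_0B\gamma^2\le\omega/4$. ∎

### 8.2 Isolated sites

**Lemma 13.** *For every $\theta>0$ there is $t>0$ such that, for $\varepsilon$ small enough,*
$$
\nu\sum_ir_i^2\mathbf 1_{s_i\le t}\le\theta\mathcal D .
$$
*Both thresholds depend only on $\theta,d,B,\kappa_0,\omega$.*

*Proof.* Decompose $\phi_i[\sigma]=\Theta_i+w_i$, where
$$
\Theta_i=\phi_i[\delta_x-\pi],\qquad w_i=\phi_i[\tilde\pi-\delta_x]=\sum_j(\tilde Q_j-1)W_{ij}(\cdot,x_j).
$$
Both terms are bounded. The matrix $A'=A+A^2$ has bounded row sums and entries at most $C\varepsilon$. We have
$$
\|\nabla_j\Theta_i\|\le Ca'_{ij},\qquad \|\nabla_jw_i\|\le C\Big(a'_{ij}+\sum_ka_{ik}D_{kj}\Big).
$$

**Step 1: The term $w_i$ is small.** We use reversibility of the conditional expectations, as in [12]. Let $y_i=r_i^2+s_i$. By the $L^1$ Poincaré inequality,
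$$
\nu[y_i\|w_i\|^2]=-\sum_j\nu\big[\mathrm{Cov}_{\tilde\pi_j}(y_iw_i,W_{ij})\big]\le C\sum_ja_{ij}\,\nu\big[|\nabla_jy_i|+y_i\|\nabla_jw_i\|\big].
$$
Put $D_k^2=\sum_jD_{kj}^2$. Every row of $A$ or $A'$ has Euclidean norm at most $C\sqrt\varepsilon$. Therefore
$$
\sum_{i,j}a_{ij}|\nabla_jy_i|\le C\sqrt\varepsilon\sum_kr_kD_k,\qquad
\sum_ja_{ij}\|\nabla_jw_i\|\le C\varepsilon+C\sqrt\varepsilon\sum_ka_{ik}D_k .
$$
Since $y_i\le C$, (8.1) gives
$$
\nu\sum_i(r_i^2+s_i)\|w_i\|^2\le C\sqrt\varepsilon\,\mathcal D.\tag{8.4}
$$

**Step 2: A slowly varying cutoff.** Let $\varepsilon\le\tau^2$ and $\psi_i=\min\big(1,(2-\|\Theta_i\|/\tau^2)_+\big)$. The oscillations of $\psi_i$ in the individual coordinates satisfy $\sum_j(\mathrm{osc}_j\psi_i)^2\le C\varepsilon\tau^{-4}$.

Test (4.2) with $\psi_i^2\nabla_iu$. For the terms containing $1-\tilde Q_j$, use the elementary inequality
$$
(\psi^2p-\psi'^2p')\cdot(p-p')\ge-(\psi-\psi')^2\,p\cdot p' .
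$$
Use also $r_i^2\le C\tilde Q_i|\nabla_iu|^2$, the bound on $\mathrm{osc}_i\psi_i$, and (4.3). We obtain
$$
\nu\sum_i\psi_i^2r_i^2\le C\,\nu\sum_i\psi_i^2\|\phi_i[\sigma]\|^2+C\varepsilon\tau^{-4}\mathcal D .
$$

Let $r'_j=r_j\mathbf 1_{r_j\le\tau}$. We always have $\|\phi_i[\sigma]\|\le C(Ar')_i+Cs_i/\tau$. Where $\psi_i\ne0$, we also have $\|\phi_i[\sigma]\|\le2\tau^2+\|w_i\|$. Hence
$$
\psi_i^2\|\phi_i[\sigma]\|^2\le C(Ar')_i^2+C(\tau^2+\|w_i\|)\,s_i/\tau .
$$
Lemma 12 and (8.4) now give
$$
\nu\sum_i\psi_i^2r_i^2\le C\big(\tau^{2\gamma}+\varepsilon^{1/4}\tau^{-4}\big)\mathcal D .
$$

Finally, take $t=c\tau^4$ with $c$ small. If $s_i\le t$, then $\|\phi_i[\sigma]\|\le\tau^2/2$. So either $\psi_i=1$ or $\|w_i\|\ge\tau^2/2$. By (8.4), the second alternative contributes at most $C\sqrt\varepsilon\,\tau^{-4}\mathcal D$. Choose $\tau$ small, and then $\varepsilon$ small. ∎

### 8.3 Proof of Theorem 2

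Fix $\theta>0$ small, and take $t$ from Lemma 13. Apply Lemma 8 with $q_j^2=\theta r_j^2$. By (8.1),
$$
\mathbb E\mathcal D(\nu^Z)-\mathcal D=\sum_i\mathbb EH(\tilde\pi_i^Z|\tilde\pi_i)\le C\theta\mathcal D .
$$
Define the $Z$-measurable set
$$
S=\{i:(AZ)_i\ge\theta t/2\}.
$$
Markov's inequality and (8.1) give $\mathbb E|S|\le C\mathcal D/t$. Given $X$, the variable $(AZ)_i$ has mean $\theta s_i$ and variance at most $\varepsilon\theta s_i$. Thus $\mathbb P(i\notin S|X)\le4\varepsilon/(\theta t)$ whenever $s_i>t$.

The variational formula for entropy gives
$$
H(\tilde\pi_i^Z|\pi_i)\le2H(\tilde\pi_i^Z|\tilde\pi_i)+\log\tilde\pi_i[\tilde\pi_i/\pi_i]\le2H(\tilde\pi_i^Z|\tilde\pi_i)+Cr_i^2 .
$$
With Lemma 13, it follows that
$$
\mathbb E\mathcal D(\nu^Z;S^c)\le C\Big(\theta+\frac{\varepsilon}{\theta t}\Big)\mathcal D .
$$

Apply Proposition 11 to $\nu^Z$ and $S$, and average over $Z$. Convexity gives $H(\nu|\mu)\le\mathbb EH(\nu^Z|\mu)$, so
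$$
\kappa_{\rm mf}H(\nu|\mu)\le\Big(1+CL^{-1/2}+C\theta+\frac{C\varepsilon}{\theta t}+\frac{C4^L\sqrt\varepsilon}{t}\Big)\mathcal D .
$$
Choose $L$ large and $\theta$ small, and then $\varepsilon$ small, so that the bracket is at most $1+\omega/2$. Since $\mathcal D<\alpha H(\nu|\mu)$, we get $\kappa_{\rm mf}<(1+\omega/2)\alpha\le\alpha+\omega/2=\kappa_{\rm mf}$, a contradiction.

Hence $\kappa(\mu)\ge\kappa_{\rm mf}-\omega$. The reverse inequality is (6.3), and the other assertions were proved in Sections 5 and 6. ∎

## 9 Equivalence

*Proof of Theorem 3.* If $[k]\le1$, the model $(V+k,W)$ satisfies Assumption W with $B+1$ in place of $B$.

(1) We may assume $\kappa^\eta\ge\omega$. Theorem 2 then applies to every $\mu^k$ with $[k]\le\eta$, and for small $\varepsilon$ their reaction fields have size at most $\eta/2$. Fix $h$ with $[h]\le\eta/2$. The map $k\mapsto h-h^{\mu^k}$ sends the ball $\{[k-h]\le\eta/2\}$ continuously into itself. Its range is relatively compact in $C^2$, because reaction fields are bounded in $C^3$. Schauder's fixed point theorem gives $k$ with $k+h^{\mu^k}=h$. Applying Theorem 2 to $\mu^k$,
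$$
\kappa_{\rm mf}(h)\ge\kappa(\mu^k)-\omega\ge\kappa^\eta-\omega .
$$

(2) We may assume $\omega<\kappa_0/2$. Fix $k$ with $[k]\le\eta/2$, and let $\mu_s$ be the Gibbs measure of $(V^s+k,W^s)$. By the Holley–Stroock bound, $s\mapsto\kappa(\mu_s)$ is continuous. It equals $1$ at $s=0$, where $\mu_0$ is a product measure.

Apply Theorem 2 with threshold $\kappa_0/2$, taking $\varepsilon$ so small that the reaction fields have size at most $\eta/2$. Whenever $\kappa(\mu_s)\ge\kappa_0/2$, it gives
$$
\kappa(\mu_s)\ge\kappa_{\rm mf}^\eta(V^s,W^s)-\omega>\kappa_0/2 .
$$
The set of such $s$ is therefore open, closed and nonempty in $[0,1]$. So the inequality holds along the whole path. ∎
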